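\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Vf}{V_{\mathsf f}}
\newcommand{\hatzero}{\widehat{0}}
\newcommand{\supp}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
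\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Tropical function fields and the ideals of strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini, Kawaguchi and Song determined which functions on the skeleton of a strictly semistable pair are tropicalizations of rational functions. We give a short proof of their theorem in which the model is never blown up. The ideal of each stratum defines a tent-shaped function on the skeleton, and an induction on cells shows that these functions generate the tropical function field. Finite generation and faithful tropicalization follow at once, with one explicit generator for each stratum. We also show that the condition on slopes at infinity in their theorem holds automatically.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $K$ which is complete for a discrete valuation $\nu_K$ with value group $\ZZ$. We write $R$ for its valuation ring, $\varpi$ for a uniformizer, $\kappa$ for its residue field and $\bar K$ for an algebraic closure.

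Consider a smooth, projective, geometrically connected $K$-variety $X$ and a strictly semistable pair $(\Xscr,\cH)$, where $\Xscr$ is a projective $R$-model of $X$ and $\cH$ is a horizontal divisor. (If the model is only defined over a finite extension, call that extension $K$.) Let $\Delta=\Delta(\Xscr,\cH)$ be the dual complex of $\Xscr_\kappa+\cH$. Its cells are products of a simplex and an orthant. Each point $x$ of its support $\supp{\Delta}$ gives a monomial valuation $\nu_x$ on the function field $\Rat(X)$, and these valuations form the \emph{skeleton} of the pair in the Berkovich space $X^{\mathrm{an}}$.

We extend the valuations $\nu_x$ to $\Rat(X_{\bar K})$, continuously in $x$. There is exactly one way to do so when the strata in the special fiber are geometrically connected, as they are after a finite base change. The results below hold for any continuous extension; see Section~\ref{subsec:scalars}. The \emph{tropicalization} of $f\in\Rat(X_{\bar K})$ is the function
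\[
\trop(f)\colon \supp{\Delta}\to\RR\cup\{\infty\},\qquad x\mapsto \nu_x(f).
\]

The \emph{tropical function field} $\Rat(\supp{\Delta})$ consists of $\infty$ and of those piecewise integral $\QQ$-affine functions on $\supp{\Delta}$ whose slopes near infinity agree on parallel half-lines. Our purpose is to give a short proof of the main result of \cite{AKS25}.

\begin{Theorem}[Characterization Theorem, {\cite[Theorem~1.1]{AKS25}}]
\label{thm:main}
We have
\[
\trop\bigl(\Rat(X_{\bar K})\bigr)=\Rat(\supp{\Delta}).
\]
The same equality holds with $\bar K$ replaced by any field $K\subseteq L\subseteq\bar K$ with value group $\QQ$.
\end{Theorem}

For curves this goes back to Baker and Rabinoff \cite{BR15}. An analogue for dual cone complexes over a trivially valued field is due to Amini and Iriarte \cite{AI22}. We will see that on the skeleton of a pair every piecewise integral $\QQ$-affine function satisfies the slope condition (Lemma~\ref{lem:slopes}). So all such functions lift.

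To lift a function $\Phi$, Amini, Kawaguchi and Song first change the model, by a ramified base change and a resolution, so that $\Phi$ is affine on cells and there are no multiple faces. They then build two rational functions for each cell, using ample line bundles and Serre vanishing, and control a sum of their products by going through the relative positions of two cells.

We keep the model fixed and lift only finitely many functions, which do not depend on $\Phi$. To the stratum indexed by $\tau$ we attach a function $h_\tau$. On the cells having $\tau$ as a face, possibly at infinity, it is the smallest of the coordinates belonging to $\tau$, and elsewhere it is zero. Surjectivity comes from three observations.
\begin{enumerate}
\item The image of $\trop$ is stable under minimum: take $f+\lambda g$ with $\lambda$ general.
\item The function $h_\tau$ is the minimum of the tropicalizations of generators of the ideal of the stratum. Hence it lies in the image.
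\item A tropical function which vanishes on the boundary of $\tau$ lies between $-Nh_\tau$ and $Nh_\tau$ on $\tau$ for some $N$. Truncating at these bounds lets us match $\Phi$ on one cell after another.
\end{enumerate}

The third step is purely polyhedral, and it also proves the second main result of \cite{AKS25}, with explicit generators. Let $\TT\QQ$ be the semifield $(\QQ\cup\{\infty\},\min,+)$.

\begin{Theorem}[Finite generation, cf.\ {\cite[Theorem~1.2]{AKS25}}]
\label{thm:fg}
For any abstract polyhedral complex $\Delta$ with a recession fan, the finitely many functions $h_\tau$ generate the semifield $\Rat(\supp{\Delta})$ over $\TT\QQ$.
\end{Theorem}

Finite generation of the image of $\trop$ was first proved by Ducros, Hrushovski, Loeser and Ye \cite{DHLY24}, for more general skeleta and fields, using model theory. As in \cite{AKS25}, we also recover the discretely valued case of a theorem of Gubler, Rabinoff and Werner.

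\begin{Theorem}[Faithful tropicalization, cf.\ \cite{GRW16}]
\label{thm:faithful}
There are functions $f_\tau\in\Rat(X)$, one for each stratum of $\Xscr_\kappa+\cH$, such that $x\mapsto(\nu_x(f_\tau))_\tau$ maps the skeleton homeomorphically onto its image and preserves the integral structures.
\end{Theorem}

Several ingredients are known. Making one correction per cell, controlled by a large multiple of an auxiliary function, is an idea of \cite{AKS25}. Stability under minimum, and the use of Lipschitz bounds to prove generation under $+$, $-$ and $\min$, appear in \cite{DHLY24}. Functions attached to ideals are a basic tool of Boucksom, Favre and Jonsson \cite{BFJ16}. Lemma~\ref{lem:maxmin} is the max--min representation found in Ovchinnikov \cite{Ovc02}, and Lemma~\ref{lem:scalars} rests on the classical proof of the fundamental inequality of valuation theory. Truncation is a standard device in lattice-ordered groups, and the $h_\tau$ are close to the Schauder hats of that theory \cite{MMM07}. What we add is that the ideals of the strata of the given model suffice, and that the slope condition is redundant. Apart from the construction of the skeleton, we use only textbook facts without proof.

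\medskip

Section~\ref{sec:polyhedral} sets up the polyhedral language. Section~\ref{sec:prelim} recalls the skeleton and shows that $\trop$ takes values in $\Rat(\supp{\Delta})$. The three steps above are carried out in Section~\ref{sec:main}. Theorems~\ref{thm:fg} and~\ref{thm:faithful} are deduced in Section~\ref{sec:fg}.

\section{Polyhedral complexes}
\label{sec:polyhedral}

We restate the definitions of \cite[\S2]{AKS25} in terms of the cone over the complex. Ordinary cells and cells at infinity can then be treated alike.

\subsection{Abstract polyhedral complexes and their cones}
\label{subsec:complexes}

Let $V=\Vf\sqcup V_\infty$ be a finite set with $\Vf\neq\emptyset$. A \emph{delta-complex} on $V$ is a finite poset $\Pi$ with least element $\hatzero$, together with subsets $\zeta(\tau)\subseteq V$ for $\tau\in\Pi$, subject to two conditions. First, $\zeta$ identifies each interval $[\hatzero,\tau]$ with the poset of subsets of $\zeta(\tau)$. Second, each singleton of $V$ equals $\zeta(\tau)$ for exactly one $\tau$.

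Glue the orthants $C_\tau=\RR_{\geq0}^{\zeta(\tau)}$ along the face inclusions $C_\eta\subseteq C_\tau$ for $\eta\preceq\tau$, and call the result $C$. It carries coordinate functions $u_i$ for $i\in V$, with $u_i=0$ on $C_\tau$ if $i\notin\zeta(\tau)$. Put
\[
t=\sum_{v\in\Vf}u_v,\qquad
\Delta=\{\tau\in\Pi\mid\zeta(\tau)\cap\Vf\neq\emptyset\},\qquad
\Upsilon=\Pi\setminus\Delta .
\]
One calls $\Delta$ an \emph{abstract polyhedral complex with recession fan} $\Upsilon$. The supports are the subsets $\supp{\Delta}=\{t=1\}$ and $\supp{\Upsilon}=\{t=0\}$ of $C$. The \emph{cell} of $\tau\in\Delta$ is $\Theta_\tau=C_\tau\cap\supp{\Delta}$.

A half-line in $\Theta_\tau$ has the form $x+\RR_{\geq0}w$ with $0\neq w\in C_\tau\cap\supp{\Upsilon}$. Two half-lines, in possibly different cells, are \emph{parallel} if they can be written with the same $w\in\supp{\Upsilon}$. Elements of $\Upsilon$ that lie below no element of $\Delta$ affect neither $\supp{\Delta}$ nor parallelism, and we discard them. Thus $C=\bigcup_{\tau\in\Delta}C_\tau$.

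\subsection{Tropical functions}
\label{subsec:functions}

A function on a subset of a cell is \emph{integral $\QQ$-affine} if it has the form $\langle m,u\rangle+c$ with $m\in\ZZ^V$ and $c\in\QQ$.

\begin{Definition}
A function $\Phi\colon\supp{\Delta}\to\RR$ is \emph{piecewise integral $\QQ$-affine} if each cell has a finite subdivision into rational polyhedra on which $\Phi$ is integral $\QQ$-affine. It satisfies the \emph{slope condition} if the slope $\lim_{s\to\infty}\Phi(x+sw)/s$ along a half-line depends only on $w\in\supp{\Upsilon}$. The functions with both properties form a group $\Rat(\supp{\Delta})^\times$ under addition, which is stable under minimum. Adjoining $\infty$ gives the semifield $\Rat(\supp{\Delta})$.
\end{Definition}

The subdivisions can always be made compatible along faces: cut every cell by all the hyperplanes of $\RR^V$ used to define the pieces.

By a \emph{tropical expression} we mean a function obtained from the $u_i$ and the $ct$, for $c\in\QQ$, by finitely many uses of $+$, $-$, $\min$ and $\max$. On each cone it is positively homogeneous and Lipschitz. The next lemma is the max--min representation \cite{Ovc02}; for the argument, see also \cite[\S3]{DHLY24}.

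\begin{Lemma}
\label{lem:maxmin}
On each cell $\Theta_\tau$, a piecewise integral $\QQ$-affine function $\Phi$ agrees with a tropical expression.
\end{Lemma}

\begin{proof}
Write the affine pieces of $\Phi$ on $\Theta_\tau$ as $\ell_j=\langle m_j,u\rangle+c_jt$. For $x\in\Theta_\tau$, put
\[
P_x=\min\{\ell_j\mid \ell_j(x)\geq\Phi(x)\},
\]
so that $P_x(x)=\Phi(x)$. Let $y\neq x$ be a point of $\Theta_\tau$. Among the $\ell_j$ which agree with $\Phi$ on a nontrivial subsegment of $[x,y]$, take one of least slope in the direction from $x$ to $y$. Then $\Phi-\ell_j$ is nondecreasing along the segment and vanishes somewhere on it. So $\ell_j(x)\geq\Phi(x)$ and $\ell_j(y)\leq\Phi(y)$, whence $P_x(y)\leq\Phi(y)$. Therefore $\Phi=\max_xP_x$, and there are only finitely many distinct $P_x$.
\end{proof}

It follows that $\Phi|_{\Theta_\tau}$ has a continuous, positively homogeneous extension $\Phi_\tau$ to $C_\tau$. This extension is unique, because $\{t>0\}$ is dense in $C_\tau$. The slope of $\Phi$ along $x+\RR_{\geq0}w\subseteq\Theta_\tau$ is
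\[
\lim_{s\to\infty}\Phi_\tau(x/s+w)=\Phi_\tau(w).
\]
So the slope condition says exactly that the $\Phi_\tau$ glue to a function on $C$. We may therefore \emph{identify $\Rat(\supp{\Delta})^\times$ with the set of functions on $C$ that agree on each cone with a tropical expression}. This identification respects $+$ and $\min$, and it sends a constant $c$ to $ct$.

\subsection{The functions $h_\tau$}

\begin{Definition}
For $\tau\in\Pi\setminus\{\hatzero\}$, define $h_\tau\colon C\to\RR_{\geq0}$ by
\[
h_\tau|_{C_\sigma}=
\begin{cases}
\min_{i\in\zeta(\tau)}u_i&\text{if }\sigma\succeq\tau,\\
0&\text{otherwise.}
\end{cases}
\]
\end{Definition}

These formulas are compatible with faces. Indeed, if $\sigma\succeq\tau$ and $\sigma'\preceq\sigma$ but $\sigma'\not\succeq\tau$, then $\zeta(\tau)\not\subseteq\zeta(\sigma')$, so the minimum vanishes on $C_{\sigma'}$. Thus $h_\tau\in\Rat(\supp{\Delta})^\times$. If $\zeta(\tau)=\{i\}$, then $h_\tau=u_i$.

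\begin{Example}
Let $\Delta$ be a circle made of two vertices and two edges $e$ and $e'$. The coordinates $u_1,u_2$ do not distinguish the edges. The function $h_e$ does: it is the tent $\min\{u_1,u_2\}$ on $e$, and it is zero on $e'$.
\end{Example}

\section{Tropical preliminaries}
\label{sec:prelim}

\subsection{Semistable models and skeleta}

Let $D_i$, $i\in V=\Vf\sqcup V_\infty$, be the components of $\Xscr_\kappa+\cH$, with $\Vf$ indexing those of $\Xscr_\kappa$. We use the following features of a strictly semistable pair \cite[\S3]{GRW16}. The scheme $\Xscr$ is regular, $\Xscr_\kappa+\cH$ is a reduced divisor with strict normal crossings, and $\bigcap_{i\in I}D_i$ is smooth over $\kappa$ whenever $I$ meets $\Vf$.

A (closed) \emph{stratum} is a connected component $S_\tau$ of $\bigcap_{i\in I}D_i$ for some nonempty $I\subseteq V$, and we put $\zeta(\tau)=I$. Together with $S_{\hatzero}=\Xscr$, and ordered by reverse inclusion, the strata form a delta-complex $\Pi$. Section~\ref{subsec:complexes} now gives the dual complex $\Delta$, whose elements index the strata contained in $\Xscr_\kappa$. By properness every stratum meets $\Xscr_\kappa$, so nothing is discarded from $\Upsilon$.

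Let $\xi_\tau$ be the generic point of $S_\tau$, and put $\OO_\tau=\OO_{\Xscr,\xi_\tau}$. Local equations $z_i$ of the $D_i$, for $i\in\zeta(\tau)$, form a regular system of parameters of $\OO_\tau$. In the completion of this ring, each $f\in\OO_\tau$ has an \emph{admissible expansion}
\[
f=\sum_{m\in\ZZ_{\geq0}^{\zeta(\tau)}}a_mz^m,\qquad a_m\in\OO_\tau^\times\cup\{0\}.
\]
For $\tau\in\Delta$ and a point $x\in\Theta_\tau$ with coordinates $u$, the number
\begin{equation}
\label{eq:monomial}
\nu_x(f)=\min\{\langle m,u\rangle\mid a_m\neq0\}
\end{equation}
is independent of the choices. It defines a valuation on $\Rat(X)$ which extends $\nu_K$ and does not depend on the cell containing $x$. This is the construction of the skeleton; see \cite[\S2.4]{MN15}, and \cite[\S4]{GRW16} or \cite[\S3.2]{AKS25} for pairs. By Dickson's lemma, a fixed finite set of exponents computes \eqref{eq:monomial} for all $x\in\Theta_\tau$.

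Any finite subset of a projective $R$-scheme lies in an affine open set \cite[Proposition~3.3.36]{Liu02}. We fix an affine open set $\Spec A\subseteq\Xscr$ containing all the $\xi_\tau$. For $K\subseteq L\subseteq\bar K$, the ring $A_L=A\otimes_RL$ is a domain with fraction field $\Rat(X_L)$.

\subsection{Extension of scalars}
\label{subsec:scalars}

Assume for now that $S_\tau$ is geometrically connected over $\kappa$ for all $\tau\in\Delta$. Remark~\ref{rem:nonsplit} removes this assumption.

Let $K'/K$ be a finite extension with ramification index $e$, uniformizer $\pi$ and residue field $\kappa'$. Choose units $\epsilon_k\in K'$ lifting a basis of $\kappa'/\kappa$. Since $K$ is complete, the $\epsilon_k\pi^j$ with $0\leq j<e$ form a basis of $K'/K$ \cite[Chapter~II, \S2]{Ser79}. They are then also a basis of $\Rat(X_{K'})$ over $\Rat(X)$.

\begin{Lemma}
\label{lem:scalars}
Let $\tau\in\Delta$. The valuations $\nu_x$, $x\in\Theta_\tau$, have exactly one family of extensions to $\Rat(X_{K'})$ which is continuous in $x$. It is given by
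\begin{equation}
\label{eq:scalars}
\nu_x\Bigl(\sum_{j,k}f_{jk}\,\epsilon_k\pi^j\Bigr)=\min_{j,k}\bigl\{\nu_x(f_{jk})+j/e\bigr\},\qquad f_{jk}\in\Rat(X).
\end{equation}
\end{Lemma}

\begin{proof}
The points $x$ whose coordinates $u_i$, $i\in\zeta(\tau)$, are linearly independent over $\QQ$ are dense in $\Theta_\tau$. It suffices to show that at such a point every extension $\nu$ of $\nu_x$ satisfies \eqref{eq:scalars}. Indeed, extensions exist and the right side is continuous in $x$. So it then defines a valuation for every $x$, and any continuous family agrees with it.

At such a point, a single term attains the minimum in \eqref{eq:monomial}. So each nonzero $f\in\OO_\tau$ is a unit times a monomial, plus an element of larger value. Hence $\nu_x$ has residue field $\kappa(\xi_\tau)$ and value group $\Gamma=\bigoplus_{i\in\zeta(\tau)}\ZZ u_i$. Since $\sum_{v\in\Vf}u_v=1$, we have $\Gamma\cap\QQ=\ZZ$.

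As $S_\tau$ is smooth and geometrically connected, $\kappa(\xi_\tau)\otimes_\kappa\kappa'$ is a field, so it embeds in the residue field of $\nu$. The residues of the $\epsilon_k$ are thus linearly independent over $\kappa(\xi_\tau)$, which gives $\nu(\sum_kf_{jk}\epsilon_k)=\min_k\nu_x(f_{jk})$ for each $j$. The numbers $j/e$ are distinct modulo $\Gamma$, so no cancellation occurs between different $j$. This proves \eqref{eq:scalars}.
\end{proof}

Formula \eqref{eq:scalars} does not involve $\tau$, and by uniqueness it is compatible with enlarging $K'$. It therefore defines $\trop$ on $\Rat(X_{\bar K})$.

\begin{Proposition}
\label{prop:concave}
Let $0\neq a\in A_{\bar K}$. On each cell, $\trop(a)$ is the minimum of finitely many integral $\QQ$-affine functions. In particular, it is concave there.
\end{Proposition}

\begin{proof}
For a suitable $K'$, write $a=\sum f_{jk}\epsilon_k\pi^j$ with $f_{jk}\in A[1/\varpi]$. Now combine \eqref{eq:scalars} and \eqref{eq:monomial}.
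\end{proof}

\begin{Remark}
\label{rem:nonsplit}
In \cite{AKS25}, geometric connectedness is imposed only on the horizontal strata, and the $\nu_x$ are extended by identifying $\supp{\Delta}$ with the skeleton of a model over $K'$. Such an identification gives a continuous family of extensions. Proposition~\ref{prop:concave}, which is all that we use below, holds for any continuous family, with no hypothesis on the strata.

To see this, take a finite unramified Galois extension $K_1/K$ such that, for the base-changed pair, the strata in the special fiber are geometrically connected. This pair is strictly semistable and \'etale over $(\Xscr,\cH)$, so admissible expansions pull back to admissible expansions. Thus each of its cells above $\Theta_\tau$ restricts to $\Theta_\tau$, with the same coordinates. The Galois group permutes these cells and acts transitively on the extensions of $\nu_x$ to $\Rat(X_{K_1})$, so every extension lies on one of them. They are disjoint over the relative interior of $\Theta_\tau$, which is connected and dense. A continuous family over $\Theta_\tau$ therefore stays in one of them, and we apply Lemma~\ref{lem:scalars} and Proposition~\ref{prop:concave} to that cell over $K_1$.
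\end{Remark}

\subsection{Tropicalization and the tropical function field}

\begin{Lemma}
\label{lem:slopes}
For $\Delta=\Delta(\Xscr,\cH)$, every piecewise integral $\QQ$-affine function $\Phi$ on $\supp{\Delta}$ satisfies the slope condition.
\end{Lemma}

\begin{proof}
Let $\eta\in\Upsilon$ and let $w$ lie in the relative interior of $C_\eta$. We must show that $\Phi_\tau(w)$ is the same for all $\tau\in\Delta$ with $\tau\succeq\eta$. The union of the corresponding strata $S_\tau$ is the special fiber of $S_\eta$.

This fiber is connected. Indeed, $B=H^0(S_\eta,\OO_{S_\eta})$ is a domain finite over the complete ring $R$, hence local. The fibers of $S_\eta\to\Spec B$ are connected by Zariski's connectedness theorem \cite[Corollary~III.11.3]{Har77}.

So it is enough to compare $\tau$ and $\tau'$ when $S_\tau$ meets $S_{\tau'}$. In that case, a component of the intersection is a stratum $S_\sigma$ with $\sigma\succeq\tau,\tau'$, and $\Phi_\tau(w)=\Phi_\sigma(w)=\Phi_{\tau'}(w)$.
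\end{proof}

\begin{Corollary}
\label{cor:inclusion}
We have $\trop(f)\in\Rat(\supp{\Delta})$ for every $f\in\Rat(X_{\bar K})$.
\end{Corollary}

\begin{proof}
Write $f\neq0$ as a quotient of elements of $A_{\bar K}$, and apply Proposition~\ref{prop:concave} and Lemma~\ref{lem:slopes}.
\end{proof}

\section{Characterization theorem}
\label{sec:main}

We show that the image of $\trop$ is stable under minimum, that it contains the $h_\tau$, and that these two properties force it to be all of $\Rat(\supp{\Delta})$.

\subsection{Stability under minimum}

\begin{Lemma}
\label{lem:min}
For any field $K\subseteq L\subseteq\bar K$, the group $\trop(\Rat(X_L)^\times)$ is stable under minimum.
\end{Lemma}

\begin{proof}
Let $F=\min\{\trop(f),\trop(g)\}$. After multiplying $f$ and $g$ by a common denominator, we may assume that $f,g\in A_L$. Cut the cells into finitely many polyhedra on which $F$ is affine, and let $T$ consist of one relative interior point of each. A nonnegative concave function on a polyhedron which vanishes at a relative interior point is zero. Hence, by Proposition~\ref{prop:concave}, for $a\in A_L$ and $n\geq1$,
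\begin{equation}
\label{eq:test}
\text{if $\trop(a)\geq nF$, with equality on $T$, then $\trop(a)=nF$.}
\end{equation}

For $\lambda\in L$ of valuation zero, we have $\trop(f+\lambda g)\geq F$. At a given point $x$, the inequality is strict for at most one residue class of $\lambda$. Otherwise, subtraction would give $\nu_x(g)>F(x)$, and then also $\nu_x(f)>F(x)$. If the residue field of $L$ is infinite, we can thus choose $\lambda$ with equality on $T$, and $\trop(f+\lambda g)=F$ by \eqref{eq:test}. This covers $L=\bar K$.

If the residue field of $L$ is finite, choose for each $n\geq2$ a monic lift $p_n$ of a monic irreducible polynomial of degree $n$ over it. Put $a_n=g^np_n(f/g)\in A_L$. Then $\trop(a_n)\geq nF$. Equality holds at $x$ unless $\nu_x(f/g)=0$ and the residue of $f/g$ is a root of the reduction of $p_n$, which happens for at most one $n$. By \eqref{eq:test}, $\trop(a_{n+1}/a_n)=F$ for large $n$.
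\end{proof}

\subsection{Construction of $f_\tau$}

\begin{Lemma}
\label{lem:strata}
For each $\tau\in\Pi\setminus\{\hatzero\}$, there is $f_\tau\in\Rat(X)^\times$ with $\trop(f_\tau)=h_\tau$.
\end{Lemma}

\begin{proof}
Let $a_1,\dots,a_r$ be nonzero generators of the ideal $\mathfrak p\subseteq A$ of $S_\tau$. Let $\sigma\in\Delta$ and $x\in\Theta_\sigma$. Since $\nu_x\geq0$ on $\OO_\sigma$, the number $\min_k\nu_x(a_k)$ can be computed from any set of generators of $\mathfrak p\OO_\sigma$. This ideal is $(z_i\mid i\in\zeta(\tau))$ if $\xi_\sigma\in S_\tau$, that is, if $\sigma\succeq\tau$. Otherwise it is the unit ideal. So $\min_k\trop(a_k)=h_\tau$, and Lemma~\ref{lem:min} gives $f_\tau$.
\end{proof}

\subsection{Induction on cells}

\begin{Proposition}
\label{prop:generation}
Let $\Delta$ be any abstract polyhedral complex with a recession fan. Let $M\subseteq\Rat(\supp{\Delta})^\times$ be a subgroup which is stable under minimum and contains the rational constants and all the $h_\tau$. Then $M=\Rat(\supp{\Delta})^\times$.
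\end{Proposition}

\begin{proof}
We regard all functions as functions on $C$, as in Section~\ref{subsec:functions}. The group $M$ is also stable under maximum. It contains the $ct$ and the $u_i$, hence every tropical expression.

List the elements of $\Pi$ as $\tau_0=\hatzero,\tau_1,\dots,\tau_n$, in order of nondecreasing dimension. Every $\Phi\in\Rat(\supp{\Delta})^\times$ vanishes on $C_{\tau_0}=\{0\}$. Suppose that $\Phi$ vanishes on $C_{\tau_j}$ for all $j<k$. We will find $Q\in M$ such that $\Phi-Q$ vanishes on $C_{\tau_j}$ for all $j\leq k$. After $n$ such subtractions we reach the zero function, which proves the proposition.

Put $\tau=\tau_k$, and let $P$ be a tropical expression equal to $\Phi$ on $C_\tau$. Let the positive integer $N$ be a Lipschitz constant for $P$ on $C_\tau$. The proper faces of $C_\tau$ come earlier in the list, so $P$ vanishes on the boundary of this orthant. The distance to that boundary is $h_\tau$. Hence $|P|\leq Nh_\tau$ on $C_\tau$, and the function
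\[
Q=\max\bigl\{-Nh_\tau,\ \min\{P,\,Nh_\tau\}\bigr\}\in M
\]
equals $\Phi$ on $C_\tau$. For $j<k$ we have $\tau_j\not\succeq\tau$, so $h_\tau$ vanishes on $C_{\tau_j}$, and so does $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $K\subseteq L\subseteq\bar K$ have value group $\QQ$, and put $M=\trop(\Rat(X_L)^\times)$. By Corollary~\ref{cor:inclusion}, this is a subgroup of $\Rat(\supp{\Delta})^\times$. It contains $\trop(L^\times)=\QQ$. It is stable under minimum by Lemma~\ref{lem:min}, and it contains the $h_\tau$ by Lemma~\ref{lem:strata}. Proposition~\ref{prop:generation} gives $M=\Rat(\supp{\Delta})^\times$. Finally, $\trop(0)=\infty$. \qed

\section{Finite generation}
\label{sec:fg}

\subsection{Proof of Theorem~\ref{thm:fg}}

Consider the subsemifield generated by the $h_\tau$ over $\TT\QQ$. Its elements other than $\infty$ form a group which satisfies the hypotheses of Proposition~\ref{prop:generation}. \qed

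\subsection{Proof of Theorem~\ref{thm:faithful}}

Take the functions $f_\tau$ of Lemma~\ref{lem:strata}. The map in question is then $H=(h_\tau)_\tau$. If $x$ lies in the relative interior of $\Theta_\sigma$, then $h_\tau(x)>0$ exactly when $\tau\preceq\sigma$. So $H(x)$ determines $\sigma$. The coordinates $u_i$ are among the $h_\tau$, so $H$ is injective and proper. Being continuous, it is a homeomorphism onto its image. On each cell, $H$ is piecewise integral $\QQ$-affine, and its inverse is the restriction of a coordinate projection. Thus $H$ preserves the integral structures. \qed

\end{document}
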